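# A SHORT PROOF OF THE ACHAB–FARAUT THEOREM ON SPHERICAL MINIMAL REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A semi-simple Jordan algebra $V$ with a semi-invariant $Q$ of degree 4 determines a simple Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and a cone $\Xi\subset\mathfrak p$. Achab and Faraut determined when the Brylinski–Kostant operators define a representation of $\mathfrak g$ on the polynomial functions on $\Xi$, and described the resulting unitary representation. We prove their theorem without the Capelli identity or the Harish-Chandra isomorphism. The commutation relations are tested on a single vector in each $K$-type, where they become relations between norms of polynomials of degree at most 4. No case distinction is needed.*

*Mathematics Subject Classification:* 17C36, 22E46, 32M15, 33C80.

Introduction

1. The Lie algebra $\mathfrak g$ and the spaces $\mathcal O_m$
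2. Coherent states and the operator $\mathcal D$
3. Norms of the polynomials in $\mathfrak p$
4. The representation of the Lie algebra
5. The unitary representation of the group
6. The integral formula for the norm

References

## Introduction

In the Fock model of [Brylinski-Kostant,1994,1995] and [Brylinski,1998], an element of $\mathfrak p$ acts as a multiplication operator minus a fourth order operator, the latter rescaled on the $m$-th $K$-type by a number $\delta_m$. The spherical case is analysed in [Achab-Faraut,2012] in terms of a pair $(V,Q)$. The main result there is that suitable numbers $\delta_m$ exist exactly when $(V,Q)$ has a property called (T). The representation is then irreducible and integrates to a spherical unitary representation. Its reproducing kernel is a function ${}_1F_2$, and its norm is an integral against a Meijer function. We prove all these statements: Theorems 5.4 and 5.8 of the arXiv version of that paper are our Theorem 4.1, Theorems 6.1 and 6.3 are our Theorem 5.1, and Theorem 6.2 is our Theorem 6.2.

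The difficult point is the relation $[\rho(p),\rho(q)]=\rho([p,q])$ for $p,q\in\mathfrak p$. The earlier proofs take for $p,q$ the two extreme vectors of $\mathfrak p$, and compute the commutator on the whole of each $K$-type. This requires the full spectrum of some fourth order operators. Brylinski obtains it from the generalized Capelli identity of [Kostant-Sahi,1991]. Achab and Faraut use the Harish-Chandra images of the Maass operators and of their adjoints, and then polynomial identities in up to four variables. Their method is extended in [Achab,2011b] to non-spherical representations, which we do not consider.

We use the symmetry in the opposite way: $p$ and $q$ are arbitrary, and the vector in the $K$-type is extreme. The relation then only compares the norms of $p$ and of its conjugate $p^*$ in the next $K$-type. These norms follow from one first order identity, formula (3.1), and from the Bernstein identity, which is needed in any case to state the theorem. What remains is two scalar equations. The first forces (T) and gives $\delta_m$, and the second is checked in one line. Since the fourth order operator is recognized at the outset as the adjoint of a multiplication, unitarity requires no further computation.

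Several ingredients are known. Lemma 2.2 is the principle that an operator is determined by its covariant symbol [Berezin,1972]. The duality between multiplications and fourth order operators is present in all the works on the Fock model quoted above. Computing norms recursively from an adjointness relation is a familiar device in coherent state theory [Rowe,1984]. The norms of Section 3 could also be extracted from [Faraut-Korányi,1990], which we do not use. In Section 6, the integration by parts and the treatment of the negative part of the weight are adapted from [Achab-Faraut,2012], the latter going back to [Brylinski,1997].

## 1. The Lie algebra $\mathfrak g$ and the spaces $\mathcal O_m$

This section describes the objects which occur in the theorem. Let $V=\bigoplus V_i$ be a complex semi-simple Jordan algebra. The simple ideal $V_i$ has dimension $n_i$, rank $r_i$ and determinant $\Delta_i$. Fix positive integers $k_i$ with $\sum k_ir_i=4$, and put
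$$Q=\prod_i\Delta_i^{k_i},\qquad \eta_i=\frac{n_i}{k_ir_i}.$$
*Property (T)* means that all the $\eta_i$ are equal to one number $\eta$.

Let $L$ be the group of the $\ell\in GL(V)$ such that $Q\circ\ell=\gamma(\ell)Q$ for some scalar $\gamma(\ell)$. Its Lie algebra is reductive, and the $V_i$ are inequivalent irreducible modules for it. The centre is spanned by the projections onto the $V_i$, on which $\operatorname{Tr}$ and $d\gamma$ take the values $n_i$ and $k_ir_i$. Hence (T) can be written
$$\operatorname{Tr}X=\eta\,d\gamma(X)\qquad(X\in\operatorname{Lie}L).\tag{1.1}$$

The conformal group is generated by $L$, the translations and $z\mapsto-z^{-1}$. Let $K$ be the identity component of the group of pairs $(g,\mu(g,\cdot))$, where $g$ is conformal and $\mu(g,\cdot)$ is a rational square root of $\gamma(Dg(\cdot))^{-1}$. This semi-simple group acts irreducibly on the span $\mathfrak p$ of the translates of $Q$, by
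$$(\kappa(g)p)(z)=\mu(g^{-1},z)\,p(g^{-1}\cdot z).$$
It contains an involution $\sigma$ with $(\kappa(\sigma)p)(z)=Q(z)p(-z^{-1})$.

Let $\mathfrak p_j$ $(-2\le j\le2)$ be the space of the $p\in\mathfrak p$ which are homogeneous of degree $j+2$. The dilations have a generator $H\in\mathfrak k=\operatorname{Lie}K$ which acts on $\mathfrak p_j$ by $j$. It defines a grading $\mathfrak k=\mathfrak k_{-1}+\mathfrak k_0+\mathfrak k_1$, where $\mathfrak k_0=\operatorname{Lie}L$, and $\mathfrak k_{-1}\simeq V$ acts by constant vector fields. Put $E=Q$ and $F=1$. There is a unique Lie bracket on $\mathfrak g=\mathfrak k\oplus\mathfrak p$ which extends the bracket of $\mathfrak k$ and the action $d\kappa$ and satisfies $[E,F]=H$, and $\mathfrak g$ is simple ([Achab,2011a], Theorems 3.1 and 3.3).

Fix a Euclidean real form of $V$, with conjugation $z\mapsto\bar z$. Then $\alpha(g)=\sigma\bar g\sigma^{-1}$ is the conjugation of $K$ with respect to a compact real form $K_{\mathbb R}$ ([Pevzner,2002], Proposition 1.1). With $\bar p(z)=\overline{p(\bar z)}$, put
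$$X^*=-d\alpha(X)\quad(X\in\mathfrak k),\qquad p^*=\kappa(\sigma)\bar p\quad(p\in\mathfrak p).$$
This antilinear involution commutes with $K_{\mathbb R}$, and $H^*=H$, $E^*=F$, $\mathfrak p_j^*=\mathfrak p_{-j}$. By the uniqueness of the bracket, $[U,W]^*=[W^*,U^*]$ on $\mathfrak g$. The real form to be represented is $\mathfrak g_{\mathbb R}=\mathfrak k_{\mathbb R}+\mathfrak p_{\mathbb R}$, where $\mathfrak k_{\mathbb R}=\operatorname{Lie}K_{\mathbb R}$ and $\mathfrak p_{\mathbb R}=\{p\mid p^*=p\}$.

Let $\langle\cdot,\cdot\rangle$ be the positive multiple of the Killing form of $\mathfrak g$ for which $\langle H,H\rangle=2$, that is $\langle E,F\rangle=1$. The Hermitian form $(U|W)=\langle U,W^*\rangle$ is $K_{\mathbb R}$-invariant. It is positive definite on $\mathfrak k$ by compactness, and on $\mathfrak p$ by Schur's lemma, since $(E|E)=1$. The invariance of the Killing form gives, for $X\in\mathfrak k_0$ and $U,W\in\mathfrak g$,
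$$[X,E]=\langle X,H\rangle E,\qquad[X,F]=-\langle X,H\rangle F,\qquad\langle[U,W^*],H\rangle=([H,U]\,|\,W).\tag{1.2}$$

The orbit $\Xi=\kappa(K)E$ is the cone of highest weight vectors of $\mathfrak p$, and $K_{\mathbb R}$ is transitive on the flag manifold $\Xi/\mathbb C^*$. The points $\xi=wQ(\cdot-z)$, with $(w,z)\in\mathbb C^*\times V$, form a dense chart. Let $\pi$ be the natural action of $K$ on functions on $\Xi$, and let $\mathcal O_m$ be the space of holomorphic functions homogeneous of degree $m$. By the Borel–Weil theorem, $\mathcal O_m$ is zero for $m<0$, and is finite dimensional and irreducible for $m\ge0$. We put $\mathcal O_{\rm fin}=\bigoplus_m\mathcal O_m$.

The grading shows that $\langle p,E\rangle=p(0)$. By translation,
$$\langle p,\xi\rangle=w\,p(z).\tag{1.3}$$
Thus $p\mapsto wp$ is a $K$-isomorphism from $\mathfrak p$ onto $\mathcal O_1$. Being irreducible, $\mathcal O_m$ is spanned by products of $m$ such functions. Its elements are therefore of the form $w^m\psi(z)$ with $\psi$ a polynomial, and
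$$\pi(g)(w^m\psi)=w^m\mu(g^{-1},z)^m\psi(g^{-1}\cdot z).$$
If $\psi$ is homogeneous, $w^m\psi$ is an eigenvector of $d\pi(H)$ with eigenvalue $\deg\psi-2m$. In particular the $\mathcal O_m$ are pairwise inequivalent.

## 2. Coherent states and the operator $\mathcal D$

We give $\mathcal O_m$ the $K_{\mathbb R}$-invariant inner product $(\cdot|\cdot)_m$ for which $w^m$ has norm 1. For $m=1$ this is the inner product of $\mathfrak p$. Adjoints with respect to these products are denoted by $\dagger$, so that $d\pi(X)^\dagger=d\pi(X^*)$. For $\xi'\in\Xi$, define $\Phi_{\xi'}\in\mathcal O_1$ by $\Phi_{\xi'}(\xi)=(\xi|\xi')$.

**Proposition 2.1.** *For $\phi\in\mathcal O_m$ one has $(\phi|\Phi_\xi^m)_m=\phi(\xi)$. In coordinates, $(\xi|\xi')=w\overline{w'}\,h(z,z')$, where $h$ is a polynomial in $z$ and $\bar z'$, and for invertible $z'$*
$$h(z,z')=Q(\bar z')\,Q(z+\bar z'^{-1}).$$

*Proof.* The eigenspaces of $d\pi(H)$ are orthogonal, hence $(w^m\psi|w^m)_m=\psi(0)$. Since $\Phi_E=w$, this is the first assertion for $\xi=E$. It extends to $\Xi=\mathbb C^*\kappa(K_{\mathbb R})E$ by invariance and homogeneity. By (1.3),
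$$(\xi'|\xi)=w'\xi^*(z')=w'\bar w\,Q(z')\,Q(-z'^{-1}-\bar z),$$
and the second assertion follows by conjugation. ∎

In particular the *coherent states* $\Phi_\xi^m$ span $\mathcal O_m$.

**Lemma 2.2.** *Let $\omega$ be a sesquilinear form on $\mathcal O_m$. If $\omega(\pi(k)w^m,\pi(k)w^m)=0$ for all $k\in K_{\mathbb R}$, then $\omega=0$.*

*Proof.* Every coherent state is a multiple of some $\pi(k)w^m$. The function $\omega(\Phi_{\xi'}^m,\Phi_\xi^m)$ is holomorphic in $\xi$, antiholomorphic in $\xi'$, and vanishes on the diagonal. It therefore vanishes identically. ∎

Write $n_i/r_i=1+(r_i-1)d_i/2$, where $d_i\ge0$ is the Peirce constant of $V_i$. The classical Bernstein identity ([Faraut-Korányi,1994], Proposition VII.1.4) reads
$$\Delta_i(\partial)\Delta_i^s=\prod_{j=0}^{r_i-1}\Bigl(s+j\frac{d_i}2\Bigr)\,\Delta_i^{s-1}.$$
By iteration, $Q(\partial)Q^s=B(s)Q^{s-1}$. The polynomial $B$ has leading coefficient $A=\prod k_i^{k_ir_i}$, and its four roots are
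$$\frac{l-jd_i/2}{k_i}\qquad(0\le j<r_i,\ 0\le l<k_i).$$
They are all less than 1, so $B(m+1)>0$ for $m\ge0$. From Proposition 2.1 we get
$$Q(\partial_z)\,h(z,z')^s=B(s)\,\overline{Q(z')}\,h(z,z')^{s-1}.\tag{2.1}$$

The substitution $(j,l)\mapsto(r_i-1-j,\,k_i-1-l)$ changes a root $x$ into $1-\eta_i-x$. Under (T), the roots are therefore $0,\ 1-\eta,\ \alpha_2,\ \alpha_3$, with $\alpha_2+\alpha_3=1-\eta$. Putting $a=\eta+\alpha_2$ and $b=\eta+\alpha_3$, we obtain in that case
$$B(m+1)=A(m+1)(m+\eta)(m+a)(m+b),\qquad a,b>0,\quad a+b=\eta+1.\tag{2.2}$$

For $p\in\mathfrak p$, let $\mathcal M(p):\mathcal O_m\to\mathcal O_{m+1}$ be the multiplication by $wp(z)$. Let $\mathcal D=w^{-1}Q(\partial_z)$.

**Proposition 2.3.** *There is a unique $K$-equivariant linear map $p\mapsto\mathcal D(p)$ from $\mathfrak p$ to $\operatorname{End}(\mathcal O_{\rm fin})$ with $\mathcal D(F)=\mathcal D$. The operator $\mathcal D(p)$ vanishes on $\mathcal O_0$, and*
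$$\mathcal D(p)=B(m+1)\,\mathcal M(p^*)^\dagger\quad\text{on }\mathcal O_{m+1}.$$

*Proof.* The right hand side is linear in $p$ and $K_{\mathbb R}$-equivariant, hence $K$-equivariant. By the reproducing property,
$$\mathcal M(p)^\dagger\Phi_{\xi'}^{m+1}=\overline{w'p(z')}\;\Phi_{\xi'}^m.\tag{2.3}$$
By (2.1), $\mathcal D\Phi_{\xi'}^{m+1}=B(m+1)\overline{w'Q(z')}\,\Phi_{\xi'}^m$. So $\mathcal D=B(m+1)\mathcal M(E)^\dagger$ on $\mathcal O_{m+1}$. Uniqueness holds because the orbit of $F$ spans $\mathfrak p$. ∎

## 3. Norms of the polynomials in $\mathfrak p$

Fix $m\ge0$. We abbreviate $(w^{m+1}\psi|w^{m+1}\psi')_{m+1}$ to $(\psi|\psi')_{m+1}$. Thus, for $p\in\mathfrak p$, the number $\|p\|_{m+1}$ is the norm of $\mathcal M(p)w^m$, and $\|p\|_1=\|p\|=\|p^*\|$.

Choose an orthonormal basis $(Y_l)$ of $\mathfrak k_{-1}\simeq V$ which is a union of bases of the $V_i$. Let $\partial_l$ be the constant vector field by which $Y_l$ acts, and put
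$$X_l=Y_l^*\in\mathfrak k_1,\qquad z_l=[X_l,F]\in\mathfrak p_{-1}.$$
By (1.2),
$$\partial_lz_{l'}=[[Y_l,X_{l'}],F]=(Y_l|Y_{l'}),\qquad[X_l,\partial_lQ]=[[X_l,Y_l],E]=Q.$$
So the $z_l$ are linear coordinates on $V$, and $\partial_l=\partial/\partial z_l$. Moreover $z_l^*=[E,Y_l]=-\partial_lQ$, whence $\mathfrak p_1=\bigoplus_i[V_i,E]$.

The adjoint of $\partial_l$ is the derivation $d\pi(X_l)$, which maps $w$ to $wz_l$ and $wp$ to $w[X_l,p]$. Applying it to $w^m\cdot wp$, we obtain the basic identity
$$(\partial_lq\,|\,p)_{m+1}=\bigl(q\,\big|\,[X_l,p]+m\,z_lp\bigr)_{m+1}\qquad(p,q\in\mathfrak p).\tag{3.1}$$

**Proposition 3.1.**

(i) *For $p\in\mathfrak p_{-1}$, $\ \|p\|_{m+1}^2=\dfrac{\|p\|^2}{m+1}$.*

(ii) *$\|Q\|_{m+1}^2=\dfrac{B(1)}{B(m+1)}$.*

(iii) *The subspaces $[V_i,E]$ are orthogonal for $(\cdot|\cdot)_{m+1}$, and for $p\in[V_i,E]$,*
$$\|p\|_{m+1}^2=\Bigl(1+\frac m{\eta_i}\Bigr)\|Q\|_{m+1}^2\,\|p\|^2.$$

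(iv) *If (T) holds, then $\|p^*\|_{m+1}=\|p\|_{m+1}$ for $p\in\mathfrak p_0$.*

*Proof.* (i) Take $p=1$ and $q=z_{l'}$ in (3.1). This gives $(m+1)(z_{l'}|z_l)_{m+1}=(Y_l|Y_{l'})$. The case $m=0$ shows that the $z_l$ are orthonormal in $\mathfrak p$, and (i) follows. The $\partial_lQ=-z_l^*$ are then orthonormal too.

(ii) By Proposition 2.3,
$$B(m+1)\,(w^{m+1}Q\,|\,\mathcal M(E)w^m)_{m+1}=(\mathcal D(w^{m+1}Q)\,|\,w^m)_m=B(1).$$

(iii) The $[V_i,E]$ are inequivalent irreducible modules for $\mathfrak k_0$, hence for its real form $\mathfrak k_0\cap\mathfrak k_{\mathbb R}$. By Schur's lemma they are orthogonal, and $\|p\|_{m+1}^2/\|p\|^2$ is a constant $C_i$ on $[V_i,E]$. Take $q=Q$ and $p=\partial_lQ$ in (3.1):
$$\|\partial_lQ\|_{m+1}^2=(Q\,|\,Q+m\,z_l\partial_lQ)_{m+1}.$$
Sum over the basis of $V_i$. Since $Q$ is homogeneous of degree $k_ir_i$ in these variables, Euler's identity gives $n_iC_i=(n_i+mk_ir_i)\|Q\|_{m+1}^2$.

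(iv) We may assume $m\ge1$. Consider on $\mathfrak p_0$ the operator $S=\sum_l\operatorname{ad}X_l\operatorname{ad}Y_l$. It is self-adjoint and nonnegative, because $(q|Sp)=\sum_l(\partial_lq|\partial_lp)$. Let $p,q\in\mathfrak p_0$, with $Sp=\lambda p$. Replace $p$ by $\partial_lp$ in (3.1), sum over $l$, and use (i):
$$(\lambda+2m)(q|p)_{m+1}=\sum_l(\partial_lq|\partial_lp)_{m+1}=\frac{\lambda}{m+1}(q|p).$$
So the eigenspaces of $S$ are orthogonal for both inner products, and the two products are proportional on each eigenspace. It remains to see that $p\mapsto p^*$ commutes with $S$. We have
$$(Sp)^*=\sum_l[Y_l,[X_l,p^*]]=Sp^*-[Z,p^*],\qquad Z=\sum_l[X_l,Y_l]\in\mathfrak k_0.$$
Let $X\in\mathfrak k_0$. The definition of $\kappa$ gives $[X,E]=-\frac12d\gamma(X)E$. By (1.1) and (1.2),
$$\langle X,Z\rangle=-\sum_l([X,Y_l]\,|\,Y_l)=-\operatorname{Tr}X=2\eta\,\langle X,H\rangle.$$
Hence $Z=2\eta H$, which acts by zero on $\mathfrak p_0$. ∎

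## 4. The representation of the Lie algebra

Let $(\delta_m)_{m\ge0}$ be complex numbers, and let $\delta$ act on $\mathcal O_m$ by $\delta_m$. The Brylinski–Kostant operators on $\mathcal O_{\rm fin}$ are
$$\rho(X)=d\pi(X)\quad(X\in\mathfrak k),\qquad\rho(p)=\mathcal M(p)-\delta\circ\mathcal D(p)\quad(p\in\mathfrak p).$$
By equivariance, $[\rho(X),\rho(U)]=\rho([X,U])$ for $X\in\mathfrak k$ and $U\in\mathfrak g$, whatever the $\delta_m$.

**Theorem 4.1.** *The following are equivalent.*

(a) *$[\rho(E),\rho(F)]=\rho(H)$.*

(b) *$\rho$ is a representation of $\mathfrak g$.*

(c) *Property (T) holds, and $\delta_m=\dfrac1{A(m+\eta)(m+\eta+1)}$ for all $m\ge0$.*

*When these conditions hold, $\rho$ is irreducible.*

*Proof.* Put $t_m=\delta_mB(m+1)$ and $t_{-1}=0$. By Proposition 2.3,
$$\rho(p)=\mathcal M(p)-t_{m-1}\mathcal M(p^*)^\dagger\quad\text{on }\mathcal O_m.\tag{4.1}$$
Condition (b) is the vanishing of the sesquilinear map
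$$R(p,q)=[\rho(p),\rho(q^*)]-\rho([p,q^*])\qquad(p,q\in\mathfrak p).$$
Multiplication operators commute with each other, and so do their adjoints. Hence $R(p,q)$ preserves each $\mathcal O_m$. Furthermore
$$R(\kappa(k)p,\kappa(k)q)=\pi(k)R(p,q)\pi(k)^{-1}\qquad(k\in K_{\mathbb R}).\tag{4.2}$$

1) *Equivalence of (a) and (b).* Condition (a) says that $R(F,F)=0$. By (4.2), Lemma 2.2 then applies to each matrix coefficient of $R$, viewed as a form on $\mathfrak p\simeq\mathcal O_1$. So $R=0$. The converse is clear.

2) *Reduction to scalar equations.* Now apply Lemma 2.2 in $\mathcal O_m$. By (4.2), $R=0$ if and only if
$$(R(p,q)w^m|w^m)_m=0\quad\text{for all }p,q,m.$$
This is automatic for $p\in\mathfrak p_j$, $q\in\mathfrak p_{j'}$ with $j\ne j'$, since $R(p,q)$ shifts the eigenvalues of $d\pi(H)$ by $j-j'$. By polarization we may thus take $q=p\in\mathfrak p_j$. Since $R(p^*,p^*)=-R(p,p)$, we may also take $j\ge0$.

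By (4.1), and (2.3) at $\xi'=E$,
$$(\rho(p)\rho(p^*)w^m|w^m)_m=-t_m\|p^*\|_{m+1}^2-t_{m-1}|p(0)|^2.$$
By (1.2), $\rho([p,p^*])w^m=-mj\|p\|^2w^m$. So (b) is equivalent to the equations
$$t_m\bigl(\|p^*\|_{m+1}^2-\|p\|_{m+1}^2\bigr)-t_{m-1}|p^*(0)|^2=mj\,\|p\|^2\qquad(p\in\mathfrak p_j,\ j=0,1,2).$$
They hold trivially for $m=0$, so let $m\ge1$. For $j=0$ they hold under (T), by Proposition 3.1 (iv). For $j=1$ and $j=2$, Proposition 3.1 (i)–(iii) turns them into
$$t_m\Bigl(\frac1{m+1}-\Bigl(1+\frac m{\eta_i}\Bigr)\frac{B(1)}{B(m+1)}\Bigr)=m\quad\text{for every }i,\tag{4.3}$$
$$t_m-t_{m-1}=2m+t_m\frac{B(1)}{B(m+1)}.\tag{4.4}$$

3) *Equivalence of (b) and (c).* Equation (4.3) forces the $\eta_i$ to be equal, so (T) is necessary. Assume (T). By (2.2), $(m+a)(m+b)-ab=m(m+\eta+1)$, and (4.3) says that, for $m\ge1$,
$$t_m=\frac{(m+1)(m+a)(m+b)}{m+\eta+1}=m(m+1)+ab-\frac{\eta ab}{m+\eta+1}.\tag{4.5}$$
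Equation (4.4) for $m=1$ then determines $t_0$, so there is at most one solution. The sequence given by (4.5) for all $m\ge0$ is a solution, since both sides of (4.4) are then equal to
$$2m+\frac{\eta ab}{(m+\eta)(m+\eta+1)}.$$
Dividing (4.5) by $B(m+1)$ gives the value of $\delta_m$ in (c).

4) *Irreducibility.* An invariant subspace is a sum of some of the $\mathcal O_m$, these being inequivalent irreducible $\mathfrak k$-modules. Since $t_m\ne0$, the components $\mathcal O_m\to\mathcal O_{m+1}$ and $\mathcal O_{m+1}\to\mathcal O_m$ of $\rho(F)$ are both nonzero. So a nonzero invariant subspace contains every $\mathcal O_m$. ∎

*Example.* Let $V=\mathbb C$ and $Q(z)=z^4$, so that $\mathfrak g_{\mathbb R}=\mathfrak{sl}(3,\mathbb R)$. Here $\eta=\frac14$ and $\{a,b\}=\{\frac12,\frac34\}$, which gives $t_0=\frac3{10}$ and $t_1=\frac73$. The norms are the usual ones for $SU(2)$, namely $\|z^j\|_m^2=\binom{4m}j^{-1}$. For $m=1$, equations (4.3) and (4.4) read
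$$\tfrac73\bigl(\tfrac12-\tfrac1{14}\bigr)=1,\qquad\tfrac73-\tfrac3{10}=2+\tfrac73\cdot\tfrac1{70}.$$

## 5. The unitary representation of the group

In the rest of the paper we assume condition (c). Given positive numbers $c_m$ with $c_0=1$, let $\mathcal H$ be the completion of $\mathcal O_{\rm fin}$ for the norm
$$\|\phi\|_{\mathcal H}^2=\sum_m\frac1{c_m}\|\phi_m\|_m^2\qquad\Bigl(\phi=\sum_m\phi_m,\ \phi_m\in\mathcal O_m\Bigr).$$
Let $\widetilde G_{\mathbb R}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb R}$. Its analytic subgroup $\widetilde K_{\mathbb R}$ with Lie algebra $\mathfrak k_{\mathbb R}$ covers $K_{\mathbb R}$.

We use Nelson's criterion ([Nelson,1959], Theorem 5). Suppose that a real Lie algebra acts by skew-symmetric operators on a dense invariant subspace of a Hilbert space, and that the sum of the squares of a basis is essentially self-adjoint. Then the closures of these operators are the generators of a unique unitary representation of the simply connected group.

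**Theorem 5.1.** (i) *The operators $\rho(U)$, $U\in\mathfrak g_{\mathbb R}$, are skew-symmetric if and only if*
$$c_m=\frac{(\eta+1)_m}{(a)_m(b)_m\,m!}\qquad(a=\eta+\alpha_2,\ b=\eta+\alpha_3).$$

(ii) *For this choice, $\mathcal H$ is a Hilbert space of holomorphic functions on $\Xi$, with reproducing kernel*
$$\mathcal K(\xi,\xi')={}_1F_2\bigl(\eta+1;\,a,b;\,w\overline{w'}\,h(z,z')\bigr).$$

(iii) *The representation $\rho$ integrates to a unique unitary representation $\tilde\pi$ of $\widetilde G_{\mathbb R}$ on $\mathcal H$. It is irreducible and spherical, and $\widetilde K_{\mathbb R}$ acts through $\pi$.*

*Proof.* (i) There is no condition for $U\in\mathfrak k_{\mathbb R}$. For the norm of $\mathcal H$, the adjoint of $\mathcal M(p):\mathcal O_m\to\mathcal O_{m+1}$ is $(c_m/c_{m+1})\mathcal M(p)^\dagger$. By (4.1), the condition for $\mathfrak p_{\mathbb R}$ is $c_m/c_{m+1}=t_m$. Now use (4.5).

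(ii) The series $\sum c_mx^m={}_1F_2(\eta+1;a,b;x)$ is entire. By Proposition 2.1 and the Schwarz inequality, $\sum_m|\phi_m(\xi)|\le\|\phi\|_{\mathcal H}\,\mathcal K(\xi,\xi)^{1/2}$. So $\sum\phi_m$ converges locally uniformly for $\phi\in\mathcal H$, and evaluation at $\xi'$ is represented by $\sum c_m\Phi_{\xi'}^m$.

(iii) For an orthonormal basis $(U_l)$ of $\mathfrak g_{\mathbb R}$, the symmetric operator $\sum\rho(U_l)^2$ commutes with $K_{\mathbb R}$. It is therefore a real scalar on each $\mathcal O_m$, hence essentially self-adjoint, and Nelson's criterion gives $\tilde\pi$. For $X\in\mathfrak k_{\mathbb R}$, the operators $\tilde\pi(\exp X)$ and $\pi(\exp X)$ agree on each finite dimensional space $\mathcal O_m$. In particular the constants are fixed by $\widetilde K_{\mathbb R}$. A nonzero closed invariant subspace contains some $\mathcal O_m$, and its intersection with $\mathcal O_{\rm fin}$ is $\rho$-invariant. By Theorem 4.1 it is equal to $\mathcal H$. ∎

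## 6. The integral formula for the norm

Put $h(z)=h(z,z)$. By Proposition 2.1, $h(z)=\sum|p(z)|^2$, the sum being taken over an orthonormal basis of $\mathfrak p$. Hence
$$h(z)\ge1+\sum_l|z_l|^2,\qquad h(g\cdot z)\,|\mu(g,z)|^2=h(z)\quad(g\in K_{\mathbb R}).$$
By (1.1), $|\operatorname{Det}Dg(z)|=|\mu(g,z)|^{-2\eta}$. So, $dz$ denoting a Lebesgue measure on $V$, the measure $m_0(dz)=h(z)^{-2\eta}dz$ is $K_{\mathbb R}$-invariant. It is thus the invariant measure of the compact space $\Xi/\mathbb C^*$, and we normalize it to have mass 1.

**Lemma 6.1.** *Let $N_m=\dim\mathcal O_m$. For $w^m\psi\in\mathcal O_m$,*
$$\int_V|\psi|^2h^{-m}\,dm_0=\frac{\|\psi\|_m^2}{N_m},\qquad\text{and}\qquad\frac{N_{m+1}}{N_m}=\frac{B(-m-2\eta)}{B(m+1)}.$$

*Proof.* The integral is an invariant Hermitian form, hence a constant multiple of $\|\psi\|_m^2$. Over an orthonormal basis we have $\sum|\psi|^2=h^m$, so the constant is $1/N_m$.

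For large $m$, the lower bound on $h$ allows us to integrate by parts without boundary terms. Using $Q(\partial)Q=B(1)$, then (2.1), then Proposition 3.1 (ii), we get
$$\frac{B(1)}{N_m}=\int_V\bigl(Q(\partial)Q\bigr)h^{-m-2\eta}dz=B(-m-2\eta)\int_V|Q|^2h^{-m-1}dm_0=\frac{B(-m-2\eta)\,B(1)}{N_{m+1}\,B(m+1)}.$$
By Weyl's dimension formula, $N_m$ is a polynomial in $m$. So the relation holds for all $m\ge0$. ∎

Consider the Meijer function
$$G(u)=G^{3,0}_{1,3}\Bigl(u\,\Big|\begin{matrix}\eta-1\\2\eta-1,\ \eta+a-1,\ \eta+b-1\end{matrix}\Bigr)\qquad(u>0).$$
We need two classical facts ([Mathai,1993]; [Paris-Wood,1986], Theorem 3, p. 32). First, for $s>-\eta-\min(\eta,a,b)$,
$$I(s):=\int_0^\infty G(u)u^s\,du=\frac{\Gamma(s+2\eta)\,\Gamma(s+\eta+a)\,\Gamma(s+\eta+b)}{\Gamma(s+\eta)},$$
with absolute convergence. Second, $G(u)\sim\sqrt\pi\,u^\theta e^{-2\sqrt u}$ as $u\to\infty$, for some real $\theta$, so that $G(u)>0$ for large $u$. Since $I(-\eta)=0$, the function $G$ also takes negative values.

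**Theorem 6.2.** *For every $\phi\in\mathcal H$,*
$$\|\phi\|_{\mathcal H}^2=\frac1{\pi I(0)}\int_{\mathbb C\times V}|\phi(w,z)|^2\,G\bigl(|w|^2h(z)\bigr)\,h(z)\,dw\,m_0(dz),$$
*where $dw$ is the Lebesgue measure on $\mathbb C$, and the integral converges absolutely.*

*Proof.* By Lemma 6.1 and (2.2), the ratio of two consecutive terms of the sequence $N_m/c_m$ is
$$t_m\frac{N_{m+1}}{N_m}=\delta_mB(-m-2\eta)=\frac{(m+2\eta)(m+\eta+a)(m+\eta+b)}{m+\eta}=\frac{I(m+1)}{I(m)}.$$
Hence $N_m/c_m=I(m)/I(0)$. For a measurable function $f\ge0$, Parseval's formula in $\arg w$ and Lemma 6.1 give
$$\int_{\mathbb C\times V}|\phi|^2f(|w|^2h)\,h\,dw\,dm_0=\pi\sum_m\frac{\|\phi_m\|_m^2}{N_m}\int_0^\infty f(u)u^m\,du.$$
Apply this to the positive and negative parts $G_\pm$ of $G$. The function $G_-$ is integrable and has bounded support, so its moments grow at most geometrically. They are thus $O(I(m))$, because $I(m+1)/I(m)\to\infty$. The same is then true of the moments of $G_+=G+G_-$. So both series converge for $\phi\in\mathcal H$, and their difference is $\pi I(0)\|\phi\|_{\mathcal H}^2$. ∎

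## References

D. Achab (2011a). Construction process for simple Lie algebras, *J. Algebra*, **325**, 186–204.

D. Achab (2011b). Minimal representations of simple real Lie groups of non Hermitian type, arXiv:1103.1614.

D. Achab and J. Faraut (2012). Analysis of the Brylinski-Kostant model for spherical minimal representations, *Canad. J. Math.*, **64**, 721–754; arXiv:1101.4402.

F. A. Berezin (1972). Covariant and contravariant symbols of operators, *Math. USSR Izv.*, **6**, 1117–1151.

R. Brylinski (1997). Quantization of the 4-dimensional nilpotent orbit of $SL(3,\mathbb R)$, *Canad. J. Math.*, **49**, 916–943.

R. Brylinski (1998). Geometric quantization of real minimal nilpotent orbits, *Differential Geom. Appl.*, **9**, 5–58.

R. Brylinski and B. Kostant (1994). Minimal representations, geometric quantization, and unitarity, *Proc. Nat. Acad. Sci. USA*, **91**, 6026–6029.

R. Brylinski and B. Kostant (1995). Lagrangian models of minimal representations of $E_6$, $E_7$ and $E_8$, in *Functional Analysis on the Eve of the 21st Century*, Progress in Math. **131**, Birkhäuser.

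J. Faraut and A. Korányi (1990). Function spaces and reproducing kernels on bounded symmetric domains, *J. Funct. Anal.*, **88**, 64–89.

J. Faraut and A. Korányi (1994). *Analysis on Symmetric Cones*. Oxford University Press.

B. Kostant and S. Sahi (1991). The Capelli identity, tube domains, and the generalized Laplace transform, *Adv. Math.*, **87**, 71–92.

A. M. Mathai (1993). *A Handbook of Generalized Special Functions for Statistical and Physical Sciences*. Oxford University Press.

E. Nelson (1959). Analytic vectors, *Ann. of Math.*, **70**, 572–615.

R. B. Paris and A. D. Wood (1986). *Asymptotics of High Order Differential Equations*. Pitman Research Notes in Math. **129**, Longman.

M. Pevzner (2002). Analyse conforme sur les algèbres de Jordan, *J. Austral. Math. Soc.*, **73**.

D. J. Rowe (1984). Coherent state theory of the noncompact symplectic group, *J. Math. Phys.*, **25**, 2662–2671.
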